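\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
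\numberwithin{equation}{section}

\title{Long-Time Behaviour of a Cross-Diffusion System with Independent Drifts: Exponential Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study any number of species, in any dimension, which share a pressure of slow, logarithmic or fast diffusion type and follow different potentials. The energy of this system is not displacement convex, and there are stationary weak solutions which do not minimise it. Nevertheless, under Loeper's condition from optimal transport, we prove that vanishing viscosity solutions converge exponentially fast to the global minimiser, in which each species occupies one cell of a Laguerre tessellation. The initial data may be large and mixed or segregated in any way, and vacuum is allowed for slow diffusion with convex potentials. The estimate is uniform in the viscosity. For general potentials, we prove that the species segregate asymptotically along stably oriented interfaces of locally finite perimeter. The main tool is an inequality between the energy and its dissipation which is false at a fixed time, but holds on time intervals as a consequence of a single entropy inequality.
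\end{abstract}

\section{Introduction}

The aim of this paper is to determine the long-time behaviour of $N\geqslant2$ populations which share one pressure and are driven by different potentials. The data of the problem are:
\begin{itemize}
\item A bounded connected Lipschitz domain $\Omega\subset\R^d$, where $d\geqslant1$.
\item Potentials $V_1,\dots,V_N\in C^2(\R^d)$, with drifts $b_i\coloneqq-\nabla V_i$, and masses $M_1,\dots,M_N>0$.
\item An exponent $\alpha>0$, with $f(s)\coloneqq s^\alpha/(\alpha-1)$ if $\alpha\neq1$ and $f(s)\coloneqq s\log s$ if $\alpha=1$.
\end{itemize}
Writing $\sigma\coloneqq\sum_i\rho_i$ for the aggregate density, the system is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_i=\eta\Delta\rho_i+\dv\big(\rho_i\nabla(f'(\sigma)+V_i)\big)&\text{in }(0,\infty)\times\Omega,\\
0=\big(\eta\nabla\rho_i+\rho_i\nabla(f'(\sigma)+V_i)\big)\cdot\nu&\text{on }(0,\infty)\times\partial\Omega.
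\end{cases}
\end{equation}
The model of interest is $\eta=0$, and $\eta\in(0,1]$ gives its viscous approximation. For $\eta=0$ it is formally the Wasserstein gradient flow of
\[
\sF[\rho]\coloneqq\int_\Omega f(\sigma)+\sum_iV_i\rho_i\diff x .
\]

Weak solutions are not unique, and some of them do not converge to the minimiser of $\sF$ (Remark \ref{rem:sharp}). We therefore use a notion of solution which retains two inequalities from the viscous system. Let $\nabla p$ denote $\sigma^{-1}\nabla\sigma^\alpha$ on $\{\sigma>0\}$ and zero elsewhere; for smooth positive $\sigma$ this is $\nabla f'(\sigma)$. Set
\begin{gather*}
J_i\coloneqq-\rho_i(\nabla p-b_i)-\eta\nabla\rho_i,\qquad
\cD\coloneqq\sum_i\Big(\rho_i|\nabla p-b_i|^2+4\eta^2|\nabla\sqrt{\rho_i}|^2\Big),\\
H\coloneqq\sum_i(\rho_i\log\rho_i-\rho_i),\qquad Q\coloneqq\sum_iJ_i\log\rho_i,\qquad Y\coloneqq\sum_i\rho_ib_i .
\end{gather*}

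\begin{definition}\label{def:admissible}
Let $K\geqslant1$ and $\eta\in[0,1]$. A \emph{state} is a family $\rho=(\rho_1,\dots,\rho_N)$ of non-negative functions on $\Omega$ with masses $M_i$, such that $\sigma\leqslant K$ and, if $\alpha\leqslant1$, also $\sigma\geqslant1/K$. A \emph{$K$-admissible solution} with viscosity $\eta$ is a weakly-$*$ continuous curve of states $(\rho(t))_{t\geqslant0}$, with $\sigma^\alpha\in L^1_{loc}(0,\infty;W^{1,1}(\Omega))$ and $\eta\sqrt{\rho_i}\in L^2_{loc}(0,\infty;H^1(\Omega))$, such that:
\begin{enumerate}[label=$(\mathbf{A\arabic*})$,ref=$\mathbf{A\arabic*}$]
\item\label{A1} $\partial_t\rho_i+\dv J_i=0$ holds against test functions in $C^1_c((0,\infty)\times\overline\Omega)$.
\item\label{A2} For almost every $t_1>0$ and every $t_2>t_1$,
\[
\sF[\rho(t_2)]+\int_{t_1}^{t_2}\!\!\int_\Omega\cD\leqslant\sF[\rho(t_1)]+K\eta(1+t_2-t_1).
\]
\item\label{A3} $\partial_tH+\dv Q\leqslant\dv Y+K\sigma$ in the sense of distributions on $(0,\infty)\times\Omega$.
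\end{enumerate}
A \emph{limit solution} is a curve $\rho$ such that $\rho^n(t)\overset{*}{\rightharpoonup}\rho(t)$ for every $t$, where the $\rho^n$ are $K$-admissible solutions with viscosities $\eta_n\to0$. The choice $\eta_n=0$ is allowed.
\end{definition}

When $\alpha>1-1/d$, positive classical solutions of the viscous system are $K$-admissible with $K$ independent of $\eta$ (Proposition \ref{prop:classical}). Hence vanishing viscosity limits are limit solutions. The following is a model case of our main result, Theorem \ref{thm:main}.

\begin{thm}\label{thm:concise}
Let $\Omega$ be smooth and convex, let $\alpha>1-1/d$, and let $V_i(x)=\frac12|x-y_i|^2$ for distinct points $y_i$. Then $\sF$ has a unique minimiser $\rho^*$ with masses $M_i$, and its components occupy disjoint convex sets. Every positive classical solution of System \eqref{eq:system} with these masses and $\eta\in(0,1]$ satisfies
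\[
\sum_i\|\rho_i(t)-\rho_i^*\|_{L^1(\Omega)}\leqslant C\big(e^{-\lambda t}+\sqrt\eta\big)\qquad\text{for all }t\geqslant0 .
\]
The constants $C,\lambda>0$ are independent of $\eta$. They depend on the initial data only through the masses, $\max\sigma(0)$ and, if $\alpha\leqslant1$, $\min\sigma(0)$.
\end{thm}

\subsection{Motivation and Background Literature}

Systems with a common pressure are used to describe how populations segregate and how cells sort. For independent drifts, Kim and M\'esz\'aros \cite{KM} observed that the minimiser of $\sF$ is segregated and that $\sF$ is not $\lambda$-displacement convex for any $\lambda$. They argued heuristically that species which start in the wrong order must mix and pass through each other to reach equilibrium. Otto \cite{Otto} had described such a crossing by an entropy solution, for two incompressible fluids under gravity.

Later work has concentrated on existence and uniqueness. For two species in one dimension, solutions were obtained by vanishing viscosity in \cite{MP1,ES} for totally mixed data, by M\'esz\'aros and Parker \cite{MP2} for data which may mix or segregate, and by Skrzeczkowski \cite{Skr} for all $\alpha>0$. The recent preprint \cite{multi} treats two species in higher dimensions. Santambrogio and Schulz \cite{SS} constructed one-dimensional solutions which remain segregated whatever the order of the species. These can differ from the vanishing viscosity solutions, as was shown in \cite{CJSY,EP} by means of a mixing entropy. Parker \cite{Par} proved a one-dimensional Ole\u{\i}nik estimate, which rules out wrongly oriented jumps in the inviscid limit.

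These works leave open whether the dynamics actually sort the species. For one species, exponential convergence follows from an inequality between energy and dissipation \cite{CJMTU}. This approach extends to systems whose cross-diffusion is a small perturbation of separate diffusions \cite{ARSW,BMZ}, which is not the case in System \eqref{eq:system}. The closest results known to us concern models with fixed marginals and a fixed positive viscosity. Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS} and Conforti, Lacker and Pal \cite{CLP} prove that such models converge to the entropic optimal transport plan, and \cite{CLP} gives an exponential rate when the viscosity is sufficiently large. The equilibria in those works are totally mixed.

\subsection{Contribution}

We prove that the species do sort. More precisely, we establish:
\begin{enumerate}
\item Exponential convergence to the segregated minimiser from large data, for any $d$ and $N$, under the condition of Loeper \cite{Loeper} in the discrete form of Kitagawa, M\'erigot and Thibert \cite{KMT}.
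\item Uniformity of this estimate in the viscosity. In particular, the limits $t\to\infty$ and $\eta\to0$ may be taken in either order, and the time needed to sort stays bounded as $\eta\to0$.
\item Asymptotic segregation along stably oriented interfaces, whenever the drifts are pairwise different almost everywhere.
\end{enumerate}
The second point has no analogue for a gradient flow near an ordinary saddle point, where the escape time diverges as the noise vanishes. Here the non-minimising steady states are left in bounded time, however small the viscosity.

\subsection{Method}

Let $\cE[\rho]\coloneqq\sF[\rho]-\min\sF$. The usual inequality $\cE\leqslant C\int_\Omega\cD$ is false, because two species can block each other along an interface without dissipating. We prove instead that admissible solutions satisfy
\begin{equation}\label{eq:EDI}
\int_{t+1}^{t+2}\cE[\rho(t')]\diff t'\leqslant C\int_t^{t+3}\!\!\int_\Omega\cD\qquad\text{for all }t\geqslant0 .
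\end{equation}

\subsection*{Rigidity at Zero Dissipation}

Suppose that the drifts are constant and $\cD=0$. Then $\nabla p$ takes finitely many values, and Property \ref{A3} bounds $\Delta\sigma^\alpha$ from below. Together these facts force the pressure to be convex. For planar subharmonic functions this phenomenon goes back to Bergkvist and Rullg\aa rd \cite{BR}; see also \cite{BB}. We prove a version which is stable as $\cD\to0$. The compactness argument uses the sign of the entropy production as in Murat's lemma \cite{Murat}, and a weak-type estimate in the manner of \cite{DPR}.

\subsection*{From Rigidity to a Rate}

Compactness alone gives no rate, so we apply it at every point and every scale. Outside a set of mass $O(\iint\cD)$, the dissipation is small on all cylinders about a given point, and the pressure is then close to a convex piecewise affine function on all small balls. This use of maximal functions follows the Lipschitz truncation of \cite{AF}. Since only finitely many slopes occur, the errors do not accumulate from one scale to the next. As a result, $p+V_i$ is touched from below, on most of the $i$-th species, by a function with a small Lipschitz constant. A trace inequality on the Laguerre cells turns this into Inequality \eqref{eq:EDI}.

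\subsection{Main Theorem}

Let $Z$ denote the set of points at which two of the drifts $b_1,\dots,b_N$ coincide.

\begin{hypothesis}\label{hyp1}
The exponent satisfies $\alpha>1-1/d$, and $Z\cap\Omega$ is Lebesgue negligible.
\end{hypothesis}

Under Hypothesis \ref{hyp1}, the energy has a unique minimiser $\rho^*$ with masses $M_i$ (Lemma \ref{lem:minimiser}). For the rate we assume more. Recall that a function is quasi-convex if its sublevel sets are convex.

\begin{hypothesis}\label{hyp2}~
\begin{enumerate}[label=$(\mathbf{I\arabic*})$,ref=$\mathbf{I\arabic*}$]
\item\label{I1} $Z\cap\overline\Omega=\emptyset$.
\item\label{I2} For each $i$ there are a bounded open convex set $X_i$ and a $C^2$ diffeomorphism $\Phi_i$ between neighbourhoods of $\overline{X_i}$ and $\overline\Omega$, with $\Phi_i(X_i)=\Omega$, such that $(V_i-V_j)\circ\Phi_i$ is quasi-convex on $X_i$ for all $j$.
\item\label{I3} If $\alpha>1$, then each $V_i\circ\Phi_i$ is convex on $X_i$.
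\end{enumerate}
\end{hypothesis}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, and let $K\geqslant1$. There exist $C,\lambda>0$ such that every $K$-admissible solution with viscosity $\eta\in[0,1]$ satisfies Inequality \eqref{eq:EDI} and, for every $t\geqslant0$,
\begin{equation}\label{eq:decay}
\cE[\rho(t)]\leqslant C\big(e^{-2\lambda t}+\eta\big),\qquad
\sum_i\|\rho_i(t)-\rho_i^*\|_{L^1(\Omega)}\leqslant C\big(e^{-\lambda t}+\sqrt\eta\big).
\end{equation}
Every limit solution satisfies \eqref{eq:decay} with $\eta=0$.
\end{thm}

\begin{remark}\label{rem:examples}
Hypothesis \ref{hyp2} holds in each of the following cases.
\begin{itemize}
\item $\Omega$ is convex and $V_i(x)=V(x)-y_i\cdot x+a_i$ with distinct $y_i$. The common potential $V$ is arbitrary if $\alpha\leqslant1$ and convex if $\alpha>1$.
\item $d=1$ and no two drifts agree at a point of $\overline\Omega$, with convex $V_i$ if $\alpha>1$.
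\item $\alpha\leqslant1$ and $V_i=c(\cdot,y_i)$, where $c$ is a smooth twisted cost satisfying the Ma--Trudinger--Wang conditions and $\Omega$ is $c$-convex; see \cite[Section 1]{KMT}.
\end{itemize}
\end{remark}

Without Hypothesis \ref{hyp2}, the possible limits are described by the following notion.

\begin{definition}\label{def:stable}
Let $b_1,\dots,b_N$ be $C^1$ vector fields on an open set $O$, with coincidence set $Z$. Densities $\rho_1,\dots,\rho_N$ on $O$ are \emph{stably sorted} if:
\begin{enumerate}
\item $\sigma$ is continuous.
\item $\rho_i=\sigma\one_{E_i}$, where the $E_i$ partition the open set $\{\sigma>0\}\setminus Z$ and have locally finite perimeter in it.
\item The inner normal of $E_i$ equals $(b_i-b_j)/|b_i-b_j|$ at $\mathcal H^{d-1}$-almost every point of $\partial^*E_i\cap\partial^*E_j$ in that open set.
\end{enumerate}
A \emph{stable equilibrium} is a state which is stably sorted on $\Omega$ and satisfies $\nabla\sigma^\alpha=Y$.
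\end{definition}

\begin{thm}\label{thm:general}
Assume Hypothesis \ref{hyp1} and let $\rho$ be a limit solution. Every sequence $t_k\to\infty$ has a subsequence along which $\rho(t_k)$ converges in $L^1(\Omega)$ to a stable equilibrium.
\end{thm}

Theorem \ref{thm:general} allows drifts which agree on $\partial\Omega$, as in \cite{MP2}. It also gives convergence to $\rho^*$ in the radial example discussed in \cite{KM}; see Remark \ref{rem:radial}.

\begin{remark}\label{rem:sharp}
Neither the entropy inequality nor the geometric hypothesis can be omitted. Take $\alpha=1$, $N=2$ and $\eta=0$.
\begin{itemize}
\item On $\Omega=(-1,1)$ with $V_1=x$ and $V_2=-x$, let $\rho_1=e^{-|x|}\one_{\{x>0\}}$ and $\rho_2=e^{-|x|}\one_{\{x<0\}}$. This stationary solution satisfies \ref{A1} and \ref{A2}, with $\cD=0$ and $\cE>0$; compare \cite{CJSY,EP}.
\item On a U-shaped planar domain with $V_1=x_2$ and $V_2=-x_2$, a small mass of the second species can be divided in any proportion between the tops of the two arms, above horizontal interfaces. This gives a continuum of stationary admissible solutions.
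\end{itemize}
\end{remark}

\begin{remark}
The constants in Theorem \ref{thm:main} come from compactness and are not explicit, and the power of $\eta$ is not claimed to be optimal. We neither prove nor use that limit solutions are weak solutions of System \eqref{eq:system}.
\end{remark}

\subsection*{Structure}
\begin{itemize}
\item Section \ref{sec:viscous} shows that viscous solutions are admissible and normalises the pressure.
\item Section \ref{sec:sorted} describes the minimiser and proves the trace inequality.
\item Section \ref{sec:compact} treats vanishing dissipation and proves Theorem \ref{thm:general}.
\item Section \ref{sec:convex} proves that the pressure is almost convex at all small scales.
\item Section \ref{sec:rate} proves Inequality \eqref{eq:EDI} and Theorem \ref{thm:main}.
\end{itemize}

\subsection*{Notation and Preliminaries}

Unless stated otherwise, positive constants $c,C$ depend only on $\Omega$, $\alpha$, $K$, the potentials, the masses and the maps $\Phi_i$. We write $A\simeq B$ if $cB\leqslant A\leqslant CB$. We set
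\[
\Omega_s(x)\coloneqq\Omega\cap B(x,s),\qquad \mathcal Q_s(t,x)\coloneqq(t-s,t+s)\times\Omega_s(x).
\]
Then $|\Omega_s(x)|\simeq s^d$ for $x\in\Omega$ and $s\leqslant2\diam\Omega$. Under Assumption \ref{I2}, there is $s_\Omega\in(0,1]$ such that $\Phi_1^{-1}(\Omega_s(x))$ is convex for $s\leqslant s_\Omega$, because $|\Phi_1-x|^2$ is convex near $\Phi_1^{-1}(x)$. The $L^1$ Poincar\'e inequality therefore holds on these sets $\Omega_s(x)$ with constant $Cs$.

We will use the following fact about a continuous function $q\geqslant m$ on an open set and a constant $A\geqslant0$:
\begin{equation}\label{eq:glue}
D^2q\geqslant-A\,\mathrm{Id}\ \text{ on }\{q>m\}\quad\Longrightarrow\quad D^2q\geqslant-A\,\mathrm{Id}\ \text{ everywhere}.
\end{equation}
Indeed, $\max\{q,m+\e\}$ is locally constant or locally a maximum of two functions obeying this bound, and it converges uniformly to $q$.

\section{The Viscous Approximation}\label{sec:viscous}

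By a positive classical solution we mean one which is continuous and positive on $[0,\infty)\times\overline\Omega$ and of class $C^{1,2}$ on $(0,\infty)\times\overline\Omega$.

\begin{proposition}\label{prop:classical}
Let $\Omega$ be smooth, $\alpha>1-1/d$ and $\eta\in(0,1]$. Every positive classical solution of System \eqref{eq:system} with masses $M_i$ is $K$-admissible. The constant $K$ depends only on $\Omega$, $\alpha$, the potentials, the masses, $\max\sigma(0)$ and, if $\alpha\leqslant1$, $\min\sigma(0)$.
\end{proposition}

\begin{proof}
The bounds on $\sigma$ are proven in Lemma \ref{lem:bounds}, and \ref{A1} is the equation itself. By the chain rule,
\[
\partial_tH+\dv Q=-f''(\sigma)|\nabla\sigma|^2-4\eta\sum_i|\nabla\sqrt{\rho_i}|^2+\dv Y+\sum_i\rho_i\Delta V_i,
\]
which gives \ref{A3}. The no-flux condition gives
\[
\frac{\diff}{\diff t}\Big(\sF[\rho]+\eta\int_\Omega H\Big)+\int_\Omega\cD
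=-2\eta\int_\Omega\Big(f''(\sigma)|\nabla\sigma|^2+\sum_i\nabla\rho_i\cdot\nabla V_i\Big).
\]
Integrating the last term by parts and using the upper bound on $\sigma$, the right-hand side is at most $C\eta$. Since $|H|\leqslant C$, Property \ref{A2} follows.
\end{proof}

\begin{remark}
For smooth $\Omega$, smooth potentials and smooth positive data, such solutions exist by standard parabolic theory. We recall the steps, although no proof below relies on them. A maximal solution is provided by \cite{Amann}. Given Lemma \ref{lem:bounds}, the De Giorgi--Nash and $L^q$ estimates show that $\sigma$ is H\"older continuous with $\nabla\sigma\in L^q$ for all $q<\infty$. The linear equations for the $\rho_i$ then give their H\"older continuity, and Schauder estimates exclude blow-up. See \cite[Appendix A]{MP2} for one dimension. By \ref{A1} and \ref{A2}, admissible solutions are weakly equicontinuous in time, so smoothing the data produces a limit solution from any initial state.
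\end{remark}

\subsection{Normalising the Pressure}

To treat all exponents together, let $\mathcal P_\gamma$ be the class of positive $P\in C^1(0,\infty)$ with $\gamma^{-1}\leqslant sP'(s)/P(s)\leqslant\gamma$, extended by $P(0)=0$. To such a $P$ we associate $g(s)\coloneqq\int_0^szP'(z)\diff z$. For $a>b\geqslant0$ and $\mu\geqslant1$,
\begin{equation}\label{eq:P}
\mu^{1/\gamma}\leqslant\frac{P(\mu a)}{P(a)}\leqslant\mu^\gamma,\qquad
P(a)-P(b)\simeq\frac{P(a)}a(a-b),\qquad
g(a)-g(b)\simeq a\big(P(a)-P(b)\big),
\end{equation}
with constants depending only on $\gamma$. The last two relations follow from the first and the definition by separating the cases $b\geqslant a/2$ and $b<a/2$. By the Arzel\`a--Ascoli theorem, the functions $P/P(1)$ and $g/g(1)$, and their inverses, form precompact families for locally uniform convergence on $[0,\infty)$. Their limits are increasing homeomorphisms which are locally bi-Lipschitz on $(0,\infty)$.

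If $\alpha>1$, take $P\coloneqq f'$. If $\alpha\leqslant1$, let $P$ equal $f'$ plus a large constant on $[1/K,K]$, and extend it to a $C^1$ function by a power law on each side. In both cases $P\in\mathcal P_\gamma$ for some $\gamma$. From now on $p\coloneqq P(\sigma)$. For an admissible solution we then have
\begin{equation}\label{eq:pointwise}
\nabla g(\sigma)=\sigma\nabla p,\qquad\sum_i\rho_i|\nabla p-b_i|^2\leqslant\cD,\qquad|J_i|^2\leqslant2\rho_i\cD .
\end{equation}
The first two relations imply
\begin{equation}\label{eq:pointwise2}
|\nabla g(\sigma)-Y|\leqslant\sqrt{\sigma\cD},\qquad\min\{\rho_i,\rho_j\}\,|b_i-b_j|^2\leqslant2\cD .
\end{equation}
The viscosity appears in neither \eqref{eq:pointwise} nor \ref{A3}, which is why our estimates are uniform in $\eta$. Increasing $K$ preserves admissibility, so we assume that $K$ is large enough for the minimiser below to be a state.

\section{The Sorted State}\label{sec:sorted}

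\subsection{The Minimiser}

The next lemma is the usual duality argument of semi-discrete optimal transport; compare \cite{KM,KMT}. Let $f^*(q)\coloneqq\sup_{s\geqslant0}(qs-f(s))\geqslant0$.

\begin{lemma}\label{lem:minimiser}
Assume Hypothesis \ref{hyp1}. There are $c_1,\dots,c_N\in\R$ such that, with $q\coloneqq\max_i(c_i-V_i)$ and $\sigma_*\coloneqq(f^*)'(q)$, the densities $\rho_i^*\coloneqq\sigma_*\one_{\{q=c_i-V_i\}}$ form the unique minimiser of $\sF$ with masses $M_i$. The function $\sigma_*$ is continuous on $\overline\Omega$, and positive there if $\alpha\leqslant1$.
\end{lemma}

\begin{proof}
The function $\mathcal G(c_1,\dots,c_N)\coloneqq\sum_iM_ic_i-\int_\Omega f^*(q)$ is concave and upper semicontinuous. We have $f^*(q)\geqslant\sum_is_i(c_i-V_i)-f(\sum_is_i)$ for all $s_i\geqslant0$. Taking $s_i=(M_i\pm\e)/|\Omega|$ gives $\mathcal G\leqslant C-\e\sum_i|c_i|$, so $\mathcal G$ has a maximiser.

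Suppose $\alpha<1$, so that $f^*$ is finite only on $(-\infty,0)$. Lowering all the $c_i$ by the same amount shows that $\int_\Omega(f^*)'(q)\leqslant\sum_iM_i$ at the maximiser. Here $(f^*)'(q)$ is a multiple of $|q|^{-1/(1-\alpha)}$, the function $q$ is Lipschitz, and $1/(1-\alpha)>d$. Hence $q<0$ on $\overline\Omega$.

For any $\alpha$, the sets $\{c_i-V_i=c_j-V_j\}$ are negligible in $\Omega$, because $b_i=b_j$ almost everywhere on them. Thus $\mathcal G$ is differentiable at the maximiser, and $\nabla\mathcal G=0$ says that $\rho_i^*$ has mass $M_i$. Set $U_i\coloneqq f'(\sigma_*)+V_i-c_i$, so that $U_i\geqslant0$ and $U_i\rho_i^*=0$. For any $\rho$ with the same masses,
\begin{equation}\label{eq:bregman}
\sF[\rho]-\sF[\rho^*]=\int_\Omega f(\sigma)-f(\sigma_*)-f'(\sigma_*)(\sigma-\sigma_*)+\sum_iU_i\rho_i\diff x .
\end{equation}
This is non-negative and vanishes only for $\rho=\rho^*$.
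\end{proof}

If $\alpha\leqslant1$, we add the constant $P-f'$ to each $c_i$ and set $\mathcal I\coloneqq\{1,\dots,N\}$. If $\alpha>1$, we set $\mathcal I\coloneqq\{0,\dots,N\}$, where the index $0$ represents the vacuum and $V_0=c_0=0$. Then
\[
p_*\coloneqq P(\sigma_*)=\max_{j\in\mathcal I}(c_j-V_j),\qquad U_i=p_*+V_i-c_i .
\]
The $i$-th species occupies the Laguerre cell $L_i\subset\Omega$, the non-empty open set on which $i$ is the only maximising index. For a state $\rho$, define
\begin{equation}\label{eq:e}
e\coloneqq(p-p_*)(\sigma-\sigma_*)+\sum_iU_i\rho_i=\sum_i\psi_i(\rho_i-\rho_i^*),\qquad\psi_i\coloneqq p+V_i-c_i .
\end{equation}
By \eqref{eq:P} and \eqref{eq:bregman}, we have $c\int_\Omega e\leqslant\cE[\rho]\leqslant\int_\Omega e$ and
\begin{equation}\label{eq:elower}
e\geqslant c\,\sigma p\ \text{ on }\{\sigma\geqslant2\sigma_*\},\qquad
e\geqslant c\,\frac{p_*}{\sigma_*}(\sigma-\sigma_*)^2\ \text{ on }\{\sigma<2\sigma_*\}.
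\end{equation}

\subsection{The Geometry of the Cells}

Assume Hypothesis \ref{hyp2} for the rest of this section and fix $i\geqslant1$. We identify $\Omega$ with $X_i$ through $\Phi_i$, which changes integrals and Lipschitz constants by bounded factors. For $j\in\mathcal I$, let $k_j\coloneqq V_i-V_j-c_i+c_j$. These functions satisfy
\begin{equation}\label{eq:pseudo}
\zeta\in\overline{X_i},\quad\zeta'\in X_i,\quad k_j(\zeta')<k_j(\zeta)\quad\Longrightarrow\quad\nabla k_j(\zeta)\cdot(\zeta-\zeta')>0 .
\end{equation}
For $j=0$ this follows from convexity, and for $j=i$ it is vacuous. Otherwise $\nabla k_j(\zeta)\neq0$. If \eqref{eq:pseudo} failed, moving $\zeta'$ slightly in the direction $\nabla k_j(\zeta)$ would give $\zeta''$ with $k_j(\zeta'')<k_j(\zeta)$ and $\nabla k_j(\zeta)\cdot(\zeta''-\zeta)>0$. This contradicts quasi-convexity.

Place the origin in $L_i$, which is convex in this chart. A ray $\{\tau\vartheta:\tau>0\}$, with $|\vartheta|=1$, lies in $X_i$ for $\tau<T$ and in $L_i$ for $\tau<R$, where $R\leqslant T$ depend on $\vartheta$. We regard functions on the ray as functions of $\tau$.

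\begin{lemma}\label{lem:rays}
The following hold uniformly in $\vartheta$.
\begin{enumerate}[label=(\alph*)]
\item If $R<T$, then $U_i(R)=0$ and $\partial_\tau U_i\geqslant c$ almost everywhere on $(R,T)$.
\item On $(0,R)$, we have $U_j\geqslant c(R-\tau)$ for $1\leqslant j\leqslant N$, $j\neq i$, and $p_*(\tau)\simeq p_*(R)+R-\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa>0$ such that $k_j(0)\leqslant-2\kappa$ for all $j\neq i$. By \eqref{eq:pseudo} and compactness, $\partial_\tau k_j\geqslant c$ wherever $k_j\geqslant-\kappa$. Outside the cell $U_i=\max_{j\neq i}k_j\geqslant0$, which proves (a).

For $\tau<R$, either $k_j(\tau)\leqslant-\kappa$ or $k_j$ increases at rate at least $c$ on $[\tau,R]$. In both cases $-k_j(\tau)\geqslant c(|k_j(R)|+R-\tau)$. In the cell we have $U_j=-k_j$ and, if $\alpha>1$, $p_*=-k_0$. Since $p_*$ is Lipschitz, this proves (b) for $\alpha>1$. For $\alpha\leqslant1$, the assertion on $p_*$ holds because $p_*\simeq1$.
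\end{proof}

\subsection{A Trace Inequality}

\begin{proposition}\label{prop:trace}
For every state $\rho$, every $i$ and every Lipschitz function $u$ on $\Omega$,
\begin{gather}
\|\rho_i-\rho_i^*\|_{L^1(\Omega)}\leqslant C\sqrt{\cE[\rho]},\label{eq:pinsker}\\
\Big|\int_\Omega u(\rho_i-\rho_i^*)\Big|\leqslant C\sqrt{\cE[\rho]}\Big(\int_\Omega\rho_i|\nabla u|^2\Big)^{1/2}+C\Lip(u)\,\cE[\rho].\label{eq:trace}
\end{gather}
\end{proposition}

\begin{proof}
Work in the chart $\Phi_i$ and fix a ball $B=B(0,\tau_0)$ compactly contained in $L_i$.

\medskip
\noindent\emph{Step 1: one ray.} On a given ray, restrict attention to $\tau\in[\tau_0,T)$ and set
\[
\se\coloneqq\int_{\tau_0}^Te\diff\tau,\qquad\sm(\tau)\coloneqq\int_\tau^T|\rho_i-\rho_i^*| .
\]
We claim that
\begin{equation}\label{eq:ray}
\sm(\tau_0)\leqslant C\sqrt\se,\qquad
\int_{\tau_0}^T\sm\,|\partial_\tau u|\leqslant C\sqrt\se\Big(\int_{\tau_0}^T\rho_i|\partial_\tau u|^2\Big)^{1/2}+C\Lip(u)\,\se .
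\end{equation}
If $\se=0$, then $\sm=0$. Otherwise let $w(z)\coloneqq P^{-1}(p_*(R)+z)$, and define $h>0$ by $h^2w(h)=\se$. Then $h\leqslant C$ and
\[
hw(h)=\se/h=\sqrt{\se\,w(h)} .
\]
By Lemma \ref{lem:rays}, $\sigma_*(\tau)\simeq w(R-\tau)$ for $\tau<R$. We estimate $|\rho_i-\rho_i^*|$ in three zones.
\begin{itemize}
\item If $\tau>R+h$, then $U_i\geqslant ch$, so $|\rho_i-\rho_i^*|=\rho_i\leqslant Ce/h$.
\item If $|\tau-R|\leqslant h$, then $\sigma_*\leqslant Cw(h)$. Where $\sigma\geqslant\max\{2\sigma_*,w(h)\}$, Inequality \eqref{eq:elower} gives $e\geqslant c\sigma h$. Hence $|\rho_i-\rho_i^*|\leqslant Cw(h)+Ce/h$.
\item If $\tau<R-h$, then $p_*\geqslant ch$ and $U_j\geqslant ch$ for $j\neq i$. By \eqref{eq:elower},
\[
|\rho_i-\rho_i^*|\leqslant(\sigma-\rho_i)+|\sigma-\sigma_*|\leqslant Ce/h+C\sqrt{e\,\sigma_*/p_*}.
\]
\end{itemize}
Since $w'\simeq w/P(w)$, we have $\int_\tau^R\sigma_*/p_*\leqslant Cw(R-\tau)$. Integrating the three bounds and using the Cauchy--Schwarz inequality gives
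\begin{equation}\label{eq:m}
\sm\leqslant C\se/h\ \text{ for }\tau\geqslant R-h,\qquad\sm\leqslant C\sqrt{\se\,\sigma_*}\ \text{ for }\tau<R-h .
\end{equation}
The first claim follows.

For the second claim, Inequality \eqref{eq:m} and Lemma \ref{lem:rays}(a) give
\[
\int_{\{\tau\geqslant R-h\}}\sm\leqslant C\se+\int_R^T(\tau-R)\rho_i\leqslant C\se .
\]
Next let $\tau<R-h$ and $\rho_i<\sigma_*/2$. Then $\sigma-\rho_i\geqslant\sigma_*/4$ or $\sigma\leqslant3\sigma_*/4$. In either case
\[
e\geqslant ch\sigma_*\geqslant ch\sqrt{w(h)\sigma_*}=c\sqrt{\se\,\sigma_*}\geqslant c\,\sm .
\]
These two regions therefore contribute at most $C\Lip(u)\se$. On the rest of the ray $\sm\leqslant C\sqrt{\se\rho_i}$, and \eqref{eq:ray} follows.

\medskip
\noindent\emph{Step 2: integration over the rays.} On $B$ we have $\rho_i^*\geqslant c$ and $e\geqslant c(\rho_i-\rho_i^*)^2$. Together with the first claim in \eqref{eq:ray}, this proves \eqref{eq:pinsker}. It also shows that $|\nabla u|^2\leqslant C\rho_i|\nabla u|^2+C\Lip(u)^2e$ on $B$.

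As $\rho_i$ and $\rho_i^*$ have the same mass, we may assume that $\int_Bu=0$. The Poincar\'e and trace inequalities on $B$ then give
\[
\|u\|_{L^2(B)}^2+\|u\|_{L^2(\partial B)}^2\leqslant C\int_\Omega\rho_i|\nabla u|^2+C\Lip(u)^2\cE[\rho].
\]
By Fubini's theorem,
\[
\int_\Omega|u||\rho_i-\rho_i^*|\leqslant C\|u\|_{L^2(B)}\sqrt{\cE[\rho]}
+C\int_{|\vartheta|=1}\Big(|u(\tau_0\vartheta)|\,\sm(\tau_0)+\int_{\tau_0}^T\sm\,|\partial_\tau u|\Big)\diff\vartheta .
\]
Since $\int\se\diff\vartheta\leqslant C\cE[\rho]$, Inequality \eqref{eq:trace} follows from \eqref{eq:ray} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Compactness at Vanishing Dissipation}\label{sec:compact}

The next proposition will be applied both to solutions and to their blow-ups. For this reason the pressure law may vary, and no uniform $L^\infty$ bound is assumed.

\begin{proposition}\label{prop:compact}
Let $I$ be a bounded open interval, let $O\subset\R^d$ be open, and let $O_n$ be open sets which eventually contain each compact subset of $O$. Let $P_n\in\mathcal P_\gamma$ satisfy $\inf_nP_n(1)>0$. Let $b_i^n\to b_i$ in $C^1_{loc}(O)$, where the coincidence set $Z$ of the $b_i$ is negligible.

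For each $n$, let $\rho_i^n\geqslant0$ be bounded and weakly continuous in time. Suppose that, on $I\times O_n$ and for some fields $J_i^n$, $\nabla p^n$ and $\cD^n$, the equations $\partial_t\rho_i^n+\dv J_i^n=0$, the relations \eqref{eq:pointwise} and Property \ref{A3} hold with a fixed $K$. Assume that
\[
\sup_n\sup_{t\in I}\int_{O_n}\sigma^n(t)<\infty,\qquad\int_I\int_{O_n}\cD^n\to0 .
\]
Then a subsequence of $\rho^n$ converges in $L^1_{loc}(I\times O)$ to a time-independent, stably sorted family $\rho$. Moreover, $\rho^n(t_n)\to\rho$ in the sense of distributions for any $t_n\in I$.
\end{proposition}

\begin{proof}
All estimates are local in $O$, constants may depend on the sequence, and we pass to subsequences freely.

\medskip
\noindent\emph{Step 1: the aggregate density.} By \eqref{eq:pointwise}, $J_i^n\to0$ in $L^1$. The continuity equations and the mass bound therefore give time-independent measures $\rho_i$ such that $\rho_i^n(t)\to\rho_i$ in distributions, uniformly in $t$.

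Let $G^n\coloneqq g_n(\sigma^n)/g_n(1)$. By \eqref{eq:P} and \eqref{eq:pointwise2},
\[
(\sigma^n)^{1+1/\gamma}\leqslant C(1+G^n),\qquad|\nabla G^n|\leqslant C\big(\sigma^n+\sqrt{\sigma^n\cD^n}\big).
\]
On a ball $B\Subset O$, the mass bound shows that $G^n(t)\leqslant C$ on half of $B$. By the Poincar\'e inequality, $G^n$ is bounded in $L^1(I;W^{1,1}(B))$. Hence $\sigma^n$ is bounded in $L^{1+1/\gamma}(I\times B)$.

The inverses of $g_n/g_n(1)$ are locally equicontinuous. It follows that spatial translations of $\sigma^n$ are equicontinuous in measure, and thus in $L^1_{loc}$. Since every spatial mollification of $\sigma^n$ converges locally uniformly, $\sigma^n\to\sigma$ in $L^1_{loc}$. Finally, $|\nabla\log(1+G^n)|\leqslant C(1+\sqrt{\cD^n})$, so the almost everywhere limit of $G^n$ is locally Lipschitz. Therefore $\sigma$ is continuous, and locally Lipschitz where it is positive.

\medskip
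\noindent\emph{Step 2: the individual densities.} We now work in $O\setminus Z$. By \eqref{eq:pointwise2}, at almost every point all the $\rho_i^n$ except the largest tend to zero. With the higher integrability of $\sigma^n$, this gives
\[
H^n\to\sigma\log\sigma-\sigma,\qquad Q^n\to0,\qquad Y^n-\nabla g_n(\sigma^n)\to0\qquad\text{in }L^1_{loc}.
\]
By \ref{A3}, the distribution $\dv Y^n+K\sigma^n-\partial_tH^n-\dv Q^n$ is non-negative. It is bounded against each test function, so it is a locally bounded sequence of measures. The limit of $H^n$ does not depend on time, and $\partial_tY^n=-\sum_ib_i^n\dv J_i^n$. Consequently, each of
\[
\dv Y^n,\qquad\partial_kY^n_l-\partial_lY^n_k,\qquad\partial_tY^n_l
\]
has the form $\dv_{t,x}F^n+\mu^n$, where $F^n\in L^2_{loc}$, $F^n\to0$ in $L^1_{loc}$, and the $\mu^n$ are locally bounded measures. For a cut-off function $\chi$, the same is true of $\chi Y^n$, with compactly supported $F^n$ and $\mu^n$.

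Let $\Gamma$ be the fundamental solution of $\Delta_{t,x}$. The identity
\[
\Delta_{t,x}Y_l=\partial_t(\partial_tY_l)+\partial_l\dv Y+\sum_k\partial_k(\partial_kY_l-\partial_lY_k)
\]
expresses $\chi Y^n$ as a sum of terms $D^2\Gamma*F^n$ and $D\Gamma*\mu^n$. The former tend to zero in measure, by the Calder\'on--Zygmund estimate $|\{|D^2\Gamma*F|>a\}|\leqslant C\|F\|_{L^1}/a$. The latter are precompact in $L^1_{loc}$, because $D\Gamma\in L^1_{loc}$. As $Y^n$ is equi-integrable, $Y^n\to Y$ in $L^1_{loc}$ and almost everywhere.

At almost every point with $\sigma>0$, it follows that $Y=\sigma b_i$ for exactly one $i$, and that $\rho_i^n$ is eventually the largest density. Hence $\rho_i^n\to\sigma\one_{E_i}$ with $E_i\coloneqq\{\sigma>0,\ Y=\sigma b_i\}\setminus Z$. Since $Z$ is negligible, the convergence holds in $L^1_{loc}(I\times O)$. In $O\setminus Z$, the field $Y$ is curl-free and satisfies $\dv Y\geqslant-K\sigma$.

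\medskip
\noindent\emph{Step 3: the interfaces.} On a ball compactly contained in $\{\sigma>0\}\setminus Z$, write $Y=\nabla v$. Then $v$ is Lipschitz and $\Delta v$ is a finite measure. Let $\delta_h$ denote the increment by a small vector $h$, and let $\chi\geqslant0$ be a cut-off function. Integrating by parts,
\[
\int\chi|\delta_hY|^2=-\int\chi\,\delta_hv\diff(\delta_h\Delta v)-\int\delta_hv\,\nabla\chi\cdot\delta_hY\leqslant C|h| .
\]
If $x$ and $x+h$ belong to different sets $E_j$, then $|\delta_hY(x)|\geqslant c$. Thus $\int\chi|\delta_h\one_{E_i}|\leqslant C|h|$, and $E_i$ has locally finite perimeter.

In a partition into such sets, $\mathcal H^{d-1}$-almost every point of $\partial^*E_i$ lies in exactly one other $\partial^*E_j$, with the opposite normal \cite[Theorem 4.17]{AFP}. If $\nu_i$ is the inner normal of $E_i$, the singular part of $DY$ is therefore
\[
\sum_{i<j}\sigma\,(b_i-b_j)\otimes\nu_i\ \mathcal H^{d-1}\big|_{\partial^*E_i\cap\partial^*E_j}.
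\]
This measure is symmetric and has non-negative trace. Hence $\nu_i=(b_i-b_j)/|b_i-b_j|$.
\end{proof}

For a stably sorted family, the same jump formula shows that
\begin{equation}\label{eq:hessian}
D\Big(\sum_i\one_{E_i}b_i\Big)-\sum_i\one_{E_i}Db_i\ \text{ is positive semi-definite on }\{\sigma>0\}\setminus Z .
\end{equation}
When Proposition \ref{prop:compact} is applied to $K$-admissible solutions on $\Omega$, the limit is a stable equilibrium, by \eqref{eq:pointwise2}.

\begin{lemma}\label{lem:unique}
Under Hypotheses \ref{hyp1} and \ref{hyp2}, every stable equilibrium equals $\rho^*$.
\end{lemma}

\begin{proof}
The pressure of a stable equilibrium is locally Lipschitz, with $\nabla p=b_i$ almost everywhere on $E_i$. By \eqref{eq:hessian} and \eqref{eq:glue}, it is locally semiconvex. Fix $i$ and work in the chart $\Phi_i$. The function $p+V_i$ is locally semiconvex there as well, and its gradient belongs almost everywhere to $\{\nabla k_j:j\in\mathcal I\}$.

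At almost every $\zeta\in E_i$, this function is differentiable with zero gradient. We show that such a $\zeta$ is a global minimum. Let $\phi(\tau)$ and $k_j(\tau)$ be the restrictions of $p+V_i$ and $k_j$ to a ray from $\zeta$. By semiconvexity, the right derivative $\phi'$ is right-continuous and only jumps upwards. For almost every ray, it follows that $\phi'(\tau)\in\{k_j'(\tau):j\in\mathcal I\}$ for every $\tau$.

Suppose that $\phi'$ takes a negative value, and let $\tau_1\coloneqq\inf\{\tau:\phi'(\tau)<0\}$. Then $\phi'(\tau_1)\geqslant0$. There are $j$ and $\tau_n\downarrow\tau_1$ with $\phi'(\tau_n)=k_j'(\tau_n)<0$, and right-continuity gives $k_j'(\tau_1)=0$. By \eqref{eq:pseudo}, $\tau_1$ minimises $k_j$ on the ray. By quasi-convexity, $k_j$ is then non-decreasing after $\tau_1$, which is a contradiction.

Thus each $p+V_i$ attains its minimum $\rho_i$-almost everywhere. By convexity of $f$,
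\[
\sF[\rho^*]-\sF[\rho]\geqslant\sum_i\int_\Omega(p+V_i)(\rho_i^*-\rho_i)\geqslant0,
\]
and so $\rho=\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\rho^n$ be the admissible solutions which define $\rho$. By \ref{A2}, along a subsequence the measures $(\int_\Omega\cD^n)\diff t$ converge locally weakly to a finite measure $\mu$ on $[0,\infty)$. In particular, $\mu([t_k-1,t_k+1])\to0$. Since $\sF$ is weakly lower semicontinuous, we can choose $n_k\to\infty$ such that
\[
\int_{t_k-1}^{t_k+1}\!\!\int_\Omega\cD^{n_k}\to0,\qquad\rho^{n_k}(t_k)-\rho(t_k)\overset{*}{\rightharpoonup}0,\qquad\sF[\rho(t_k)]\leqslant\sF[\rho^{n_k}(t_k)]+1/k .
\]
By Proposition \ref{prop:compact}, a subsequence of $\rho^{n_k}(t_k+\cdot)$ converges in $L^1((-1,1)\times\Omega)$ to a stable equilibrium $\bar\rho$, and $\rho(t_k)\overset{*}{\rightharpoonup}\bar\rho$.

Averaging \ref{A2} over $t_1\in(t_k-1,t_k)$ gives $\limsup_k\sF[\rho(t_k)]\leqslant\sF[\bar\rho]$. The strict convexity of $f$ then implies that $\sigma(t_k)\to\bar\sigma$ in $L^1(\Omega)$. Each $\rho_i(t_k)$ is non-negative and tends weakly to zero outside $E_i$, so it tends to zero in $L^1(\Omega\setminus E_i)$. These two facts give $\rho(t_k)\to\bar\rho$ in $L^1(\Omega)$.
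\end{proof}

\begin{remark}\label{rem:radial}
Let $\Omega$ be a ball about the origin, let $d\geqslant2$, and let $V_i=a_i|x|^2$ with distinct $a_i>0$, as in \cite[Section 2]{KM}. Then $Z=\{0\}$. In a stable equilibrium $\nabla p$ is parallel to $x$, so $p=\phi(|x|^2)$ with $\phi'=-a_i$ on $E_i$. The orientation of the interfaces and \eqref{eq:glue} make $\phi$ convex. Hence $p+V_i$ is minimal on $E_i$, and the equilibrium is $\rho^*$. By Theorem \ref{thm:general}, every limit solution converges to $\rho^*$ in $L^1(\Omega)$, even if the species start in the reverse order.
\end{remark}

\section{Approximate Convexity of the Pressure}\label{sec:convex}

From now on, Hypotheses \ref{hyp1} and \ref{hyp2} hold and $\rho$ is a $K$-admissible solution with any viscosity $\eta\in[0,1]$. We only consider times $t\in(1,2)$ at which $g(\sigma(t))\in W^{1,1}(\Omega)$, $\cD(t)\in L^1(\Omega)$ and \eqref{eq:pointwise} holds. Almost every time has these properties.

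\subsection{Good Points}

\begin{definition}
A point $(t,x)\in(1,2)\times\Omega$ is \emph{$\e$-good} if, for every $s\in(0,s_\Omega]$,
\[
\int_{\Omega_s(x)}\cD(t)\leqslant\e\int_{\Omega_s(x)}\sigma(t)\qquad\text{and}\qquad\int_{\mathcal Q_s(t,x)}\cD\leqslant\e\int_{\mathcal Q_s(t,x)}\sigma .
\]
We denote by $G(t)$ the set of such $x$. It is relatively closed in $\Omega$.
\end{definition}

The Besicovitch covering theorem holds for the balls of any norm on a finite-dimensional space: a family of balls of bounded radius, one centred at each point of a bounded set, contains a subcover of bounded overlap. Applying it to the balls and to the cylinders on which the conditions above fail, we obtain
\begin{equation}\label{eq:bad}
\int_1^2\!\!\int_{\Omega\setminus G(t)}\sigma\leqslant\frac C\e\int_0^3\!\!\int_\Omega\cD .
\end{equation}

\begin{lemma}\label{lem:good}
There are $\e_0,C>0$ with the following property. If $\e\leqslant\e_0$ and $(t,x)$ is $\e$-good, then $x$ is a Lebesgue point of $p(t)$. With $\Sigma_s\coloneqq P^{-1}(p(t,x)+s)$, we have for all $s\leqslant s_\Omega$
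\begin{equation}\label{eq:good}
\fint_{\Omega_s(x)}|p(t,\cdot)-p(t,x)|\leqslant Cs,\qquad\sup_{|t'-t|<s}\fint_{\Omega_s(x)}\sigma(t')\leqslant C\Sigma_s .
\end{equation}
\end{lemma}

\begin{proof}
First work at time $t$, with averages taken over $\Omega_s(x)$, and define $a_s$ by $g(a_s)=\fint g(\sigma)$. Suppose that $a_s>0$. By \eqref{eq:P}, $\sigma\leqslant a_s+Cg(\sigma)/P(a_s)$, and so $\fint\sigma\leqslant Ca_s$. Since $|\nabla g(\sigma)|\leqslant C\sigma+\cD$, the Poincar\'e inequality and \eqref{eq:P} give
\[
a_s\fint|p-P(a_s)|\leqslant C\fint|g(\sigma)-g(a_s)|\leqslant Cs\fint\sigma\leqslant Csa_s .
\]
Thus $\fint|p-P(a_s)|\leqslant Cs$, and this is trivially true if $a_s=0$. Summing over dyadic scales shows that $x$ is a Lebesgue point and that $|P(a_s)-p(t,x)|\leqslant Cs$. This proves the first inequality, and also that $\fint\sigma(t)\leqslant C\Sigma_s$.

For other times, test \ref{A1} with $\chi^2$, where $\chi$ is a cut-off function between $B(x,s)$ and $B(x,2s)$. By \eqref{eq:pointwise},
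\[
\Big|\frac{\diff}{\diff t}\int_\Omega\chi^2\sigma\Big|\leqslant\frac Cs\Big(\int_\Omega\chi^2\sigma\Big)^{1/2}\Big(\int_{\Omega_{2s}(x)}\cD\Big)^{1/2}.
\]
For $|t'-t|<s\leqslant s_\Omega/2$, it follows that
\[
\int_{\Omega_s(x)}\sigma(t')\leqslant2\int_{\Omega_{2s}(x)}\sigma(t)+\frac Cs\int_{\mathcal Q_{2s}(t,x)}\cD .
\]
Let $n(s)$ be the supremum in \eqref{eq:good} divided by $\Sigma_s$. Since $\Sigma_{2s}\leqslant2^\gamma\Sigma_s$, we have shown that $n(s)\leqslant C+C\e\,n(2s)$. Moreover $n\leqslant C$ on $[s_\Omega/2,s_\Omega]$, because $\sigma\leqslant K$. If $C\e_0\leqslant1/2$, iteration gives $n\leqslant C$.
\end{proof}

Let $\mathcal C(x)$ be the set of functions on $\R^d$ which are maxima of finitely many affine functions with gradients in $\{0,b_1(x),\dots,b_N(x)\}$.

\begin{lemma}\label{lem:blowup}
For every $\omega>0$ there is $\e\in(0,\min\{\e_0,s_\Omega\}]$, independent of $\rho$ and $\eta$, with the following property. If $(t,x)$ is $\e$-good and $s\leqslant\e$, then some $\ell\in\mathcal C(x)$ satisfies
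\[
\big|\{y\in\Omega_s(x):|p(t,y)-\ell(y)|>\omega s\}\big|\leqslant\omega s^d .
\]
\end{lemma}

\begin{proof}
Suppose that the claim fails for a sequence of admissible solutions, at $\e_n$-good points $(t_n,x_n)$ and scales $s_n\leqslant\e_n\to0$. We may assume that $x_n\to\bar x\in\overline\Omega$.

\medskip
\noindent\emph{Step 1: rescaling.} Use the variables $(t,x)=(t_n+s_n\tau,x_n+s_n\xi)$. Let $\Sigma^n$ be the value of $\Sigma_{s_n}$ at $(t_n,x_n)$, and divide the densities, fluxes and dissipation by $\Sigma^n$. Call the results $\rho_i^n$, $J_i^n$ and $\cD^n$, and set
\[
P_n(z)\coloneqq\frac{P(\Sigma^nz)}{s_n},\qquad\pi_n\coloneqq\frac{p(t_n,x_n)}{s_n},\qquad b_i^n(\xi)\coloneqq b_i(x_n+s_n\xi).
\]
Then $P_n\in\mathcal P_\gamma$, $P_n(1)=1+\pi_n\geqslant1$, and $b_i^n\to b_i(\bar x)$ in $C^1_{loc}$. The continuity equations and \eqref{eq:pointwise} are preserved. So is \ref{A3}, because dividing the densities by a constant changes $(H,Q)$ only by that factor and by a multiple of the conserved pair $(\sigma,\sum_iJ_i)$. By Lemma \ref{lem:good}, on the rescaled domains $O_n\coloneqq(\Omega_{s_n}(x_n)-x_n)/s_n$ we have
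\[
\sup_{|\tau|<1}\int_{O_n}\sigma^n(\tau)\leqslant C,\qquad\int_{-1}^1\!\int_{O_n}\cD^n+\int_{O_n}\cD^n(0)\leqslant C\e_n .
\]

The sets $O_n$ have measure at least $c$. They are the images of uniformly bounded convex sets under maps which converge in $C^1$ to an invertible linear map. By Blaschke's selection theorem, along a subsequence there is an open convex set $O$ such that $|O_n\setminus O|\to0$ and $O_n$ eventually contains each compact subset of $O$. By Assumption \ref{I1}, the vectors $b_i(\bar x)$ are distinct. Proposition \ref{prop:compact} yields a stably sorted family $\bar\rho$ on $O$, with $\rho^n(0)\to\bar\rho$ in distributions.

\medskip
\noindent\emph{Step 2: the pressure at $\tau=0$.} Let $q_n\coloneqq P_n(\sigma^n(0))-\pi_n$. This is bounded in $L^1(O_n)$ by \eqref{eq:good}. We have $\sigma^n(0)=S_n(q_n)$, where $S_n(q)\coloneqq P_n^{-1}((\pi_n+q)_+)$. Along a subsequence, $\pi_n\to\pi\in[0,\infty]$ and $S_n\to S$ locally uniformly. The function $S$ is continuous, non-decreasing, and positive exactly on $(-\pi,\infty)$. If $\pi=\infty$, then $S\equiv1$.

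Consider
\[
v_n\coloneqq g_n(\sigma^n(0))-g_n(1)=\int_1^{q_n}S_n .
\]
By \eqref{eq:pointwise2}, $\nabla v_n$ is bounded in $L^1$ and converges in distributions to $\bar Y=\sum_i\bar\rho_ib_i(\bar x)$. On any ball compactly contained in $O$, the functions $q_n$, and hence $v_n$, are uniformly bounded on half of the ball. Thus a subsequence of $v_n$ converges in $L^1_{loc}$ and almost everywhere to a locally Lipschitz function $v$ with $\nabla v=\bar Y$.

It follows that $q_n\to q$ almost everywhere, where $q\geqslant-\pi$ is the continuous function determined by $v=\int_1^qS$. The local $L^1$ bound on $v_n$ and \eqref{eq:P} make $\sigma^n(0)$ locally equi-integrable, so $\bar\sigma=S(q)$. On the set $\{q>-\pi\}=\{\bar\sigma>0\}$ we therefore have
\[
\nabla q=\bar Y/\bar\sigma=\sum_i\one_{E_i}b_i(\bar x).
\]
By \eqref{eq:hessian} and \eqref{eq:glue}, $q$ is convex on $O$. Its gradient lies almost everywhere in $\{0,b_1(\bar x),\dots,b_N(\bar x)\}$, so $q$ is the restriction of an element of $\mathcal C(\bar x)$. Replace each slope $b_i(\bar x)$ by $b_i(x_n)$ and undo the scaling. For large $n$ this gives a function $\ell$ with the stated property, which is a contradiction.
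\end{proof}

\subsection{Supporting Cones}

Fix $\e\leqslant\e_0$ and a time $t$ such that $G=G(t)$ is not empty, and omit $t$ from the notation. By \eqref{eq:good}, $p$ is Lipschitz on $G$. We now modify $p$ outside $G$ in a way which adds little mass.

Let $r(y)\coloneqq\dist(y,G)$, and let $\mathrm{med}(y,\varrho)$ be the smallest median of $p$ on $\Omega_\varrho(y)$. For $\theta\in(0,1/2)$, define
\[
\tilde p\coloneqq p\ \text{ on }G,\qquad\tilde p(y)\coloneqq\mathrm{med}(y,\theta r(y))\ \text{ on }\Omega\setminus G,\qquad\tilde\sigma\coloneqq P^{-1}(\tilde p).
\]
For $y\notin G$ we have $\tilde\sigma(y)\leqslant2\fint_{\Omega_{\theta r(y)}(y)}\sigma$, and $r\simeq r(y)$ on this ball. Fubini's theorem gives
\begin{equation}\label{eq:tildemass}
\int_{\Omega\setminus G}\tilde\sigma\leqslant C\int_{\Omega\setminus G}\sigma .
\end{equation}
Also $|\mathrm{med}(y,\varrho)-a|\leqslant2\fint_{\Omega_\varrho(y)}|p-a|$ for every $a\in\R$. Hence, by \eqref{eq:good},
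\begin{equation}\label{eq:near}
|\tilde p(y)-p(y')|\leqslant C\theta^{-d}r(y)\qquad\text{if }y'\in G,\quad|y-y'|\leqslant2r(y),\quad3r(y)\leqslant s_\Omega .
\end{equation}
At a density point $x$ of $G$, we have $r(y)=o(|y-x|)$. By \eqref{eq:near} and Rademacher's theorem for a Lipschitz extension of $p|_G$, the function $\tilde p$ is differentiable almost everywhere on $G$. Its gradient equals $\nabla p$ almost everywhere on $G\cap\{\sigma>0\}$, by the locality of approximate gradients.

Fix $\Lambda\geqslant1$ which bounds $\Lip(p_*)$ and all the $|b_i|$ on $\overline\Omega$.

\begin{lemma}\label{lem:median}
For all $\theta\in(0,1/2)$ and $\beta>0$ there is $\omega>0$, independent of $\e$, with the following property. Let $x\in G$ and $s\leqslant\diam\Omega$. Let $\ell$ be $\Lambda$-Lipschitz with $|\{y\in\Omega_{2s}(x):|p-\ell|>\omega s\}|\leqslant\omega s^d$. Then
\[
|\tilde p(y)-\ell(y)|\leqslant\Lambda\theta r(y)+\beta s\qquad\text{for every }y\in\Omega_s(x).
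\]
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$ be small and let $y\in\Omega_s(x)$, so that $r(y)<s$. If $\omega$ is small in terms of $\theta\kappa$, then for $\theta\kappa s\leqslant\varrho\leqslant s$ the exceptional set fills less than half of $\Omega_\varrho(y)$. Hence
\[
|\mathrm{med}(y,\varrho)-\ell(y)|\leqslant\Lambda\varrho+\omega s .
\]
If $r(y)\geqslant\kappa s$, take $\varrho=\theta r(y)$. Otherwise take $\varrho=\kappa s$ and choose $y'$ as in \eqref{eq:near}. By \eqref{eq:good}, $|\mathrm{med}(y,\kappa s)-p(y')|\leqslant C\kappa s$, and so $|\tilde p(y)-\ell(y)|\leqslant(C\theta^{-d}\kappa+\omega)s$. It remains to choose $\kappa$, and then $\omega$, small enough.
\end{proof}

For $\delta\in(0,1)$, let $G_i$ be the set of $x\in G\cap\{\sigma>0\}$ at which $\tilde p$ is differentiable and $|\nabla\tilde p-b_i|\leqslant\delta$. By \eqref{eq:pointwise} and Chebyshev's inequality,
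\begin{equation}\label{eq:Gi}
\int_{\Omega\setminus G_i}\rho_i\leqslant\delta^{-2}\cB(t),\qquad\cB(t)\coloneqq\int_\Omega\cD(t)+\int_{\Omega\setminus G(t)}\sigma(t).
\end{equation}

\begin{proposition}\label{prop:cones}
For every $\delta\in(0,1)$ there are $\theta\in(0,\delta/2\Lambda)$, $\e\in(0,\e_0]$ and $s_0>0$, independent of $\rho$, $\eta$ and $t$, such that
\begin{equation}\label{eq:cone}
\tilde p(y)+V_i(y)\geqslant p(x)+V_i(x)-4\delta|y-x|
\end{equation}
whenever $x\in G_i$, $y\in\Omega$ and $|y-x|\leqslant s_0$.
\end{proposition}

\begin{proof}
Let $\delta'\coloneqq\delta/(2N+4)$ and $\theta=\beta\coloneqq\delta'/(80\Lambda)$. Take $\omega$ from Lemma \ref{lem:median}, and then $\e$ from Lemma \ref{lem:blowup} applied with $2^{-d}\omega$. For $x\in G$ and $s\leqslant\e/2$, the two lemmas give $\ell\in\mathcal C(x)$ such that
\begin{equation}\label{eq:flat}
|\tilde p-\ell|\leqslant\delta's/40\qquad\text{on }\Omega_s(x).
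\end{equation}

Let $x\in G_i$ and $0<|y-x|\leqslant s_0$. Join $x$ to $y$ by the image $z\colon[0,S]\to\Omega$ of an affinely parametrised segment under $\Phi_1$, normalised so that $\vartheta\coloneqq z'(0)$ is a unit vector. Then $|z(\tau)-x-\tau\vartheta|\leqslant C\tau^2$ and, if $s_0$ is small, $S\leqslant\frac43|y-x|$. Set
\[
\phi(\tau)\coloneqq(\tilde p+V_i)(z(\tau))-(p+V_i)(x).
\]
Apply \eqref{eq:flat} at scale $2s$. If $s_0$ is small, then for each $s\leqslant S$ there is a convex piecewise affine function $\phi_s$ with $|\phi-\phi_s|\leqslant\delta's/10$ on $[0,s]$, whose slopes lie in
\[
A\coloneqq\big\{(b-b_i(x))\cdot\vartheta:b\in\{0,b_1(x),\dots,b_N(x)\}\big\}.
\]
The set $A$ does not depend on $s$ and has at most $N+1$ elements. We can therefore choose $a\in[-3\delta,-2\delta]$ with $\dist(a,A)\geqslant\delta'$.

We claim that $\phi(\tau)\geqslant a\tau$ on $[0,S]$. This holds for small $\tau$, because $\phi'(0)\geqslant-\delta$. If it fails, let $s_1>0$ be the infimum of the points at which it fails, and choose such a point $s\in[s_1,2s_1)$. The convex function $F(\tau)\coloneqq\phi_s(\tau)-a\tau$ is at most $\delta's/10$ at $0$ and at $s$, and hence on $[0,s]$. It is at least $-\delta's/10$ on $[0,s/2]$. Its oscillation on $[0,s/2]$ is thus at most $\delta's/5$.

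On the other hand, $|F'|\geqslant\delta'$, and $F$ is monotone on $[0,s/4]$ or on $[s/4,s/2]$. Its oscillation is therefore at least $\delta's/4$. This contradiction proves the claim, and $\phi(S)\geqslant-3\delta S$ gives \eqref{eq:cone}.
\end{proof}

\section{Convergence to the Sorted State}\label{sec:rate}

\subsection{The Energy Dissipation Inequality}

\begin{proposition}\label{prop:fixed}
There are $\e,\cE_0,C>0$, independent of $\rho$ and $\eta$, such that for almost every $t\in(1,2)$,
\[
\cE[\rho(t)]\leqslant\cE_0\quad\Longrightarrow\quad\cE[\rho(t)]\leqslant C\cB(t).
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ be small, to be fixed below, and take $\theta,\e,s_0$ from Proposition \ref{prop:cones}. In this proof the constants $c,C$ do not depend on $\delta$. Write $\cE=\cE[\rho(t)]$. If $G$ is empty, then $\cB\geqslant\sum_iM_i$ and there is nothing to prove. Otherwise, let
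\[
\tilde\psi_i\coloneqq\tilde p+V_i-c_i=\tilde p-p_*+U_i .
\]

\noindent\emph{Step 1: Inequality \eqref{eq:cone} holds for all $x\in G_i$ and $y\in\Omega$.} Let $\beta>0$. If $\cE_0$ is small, then $p$ is close to $p_*$ in measure, by \eqref{eq:pinsker}. Lemma \ref{lem:median}, with $\ell=p_*$ and $s=\diam\Omega$, then gives $|\tilde p-p_*|\leqslant\delta r+\beta$ on $\Omega$. For $x\in G_i$ and $y\in\Omega$, it follows that
\begin{equation}\label{eq:compare}
\big|\big(\tilde\psi_i(y)-\tilde\psi_i(x)\big)-\big(U_i(y)-U_i(x)\big)\big|\leqslant\delta|y-x|+2\beta .
\end{equation}

We first show that $U_i(x)\leqslant C\beta$. Suppose that $U_i(x)>0$, so that $x$ has parameter $\tau>R$ on its ray in the chart $\Phi_i$. Let $y$ be the point of that ray with parameter $\tau-h$, where $h\coloneqq\min\{cs_0,\tau-R\}$. Lemma \ref{lem:rays}(a), Proposition \ref{prop:cones} and \eqref{eq:compare} give
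\[
ch\leqslant U_i(x)-U_i(y)\leqslant C\delta h+2\beta .
\]
For small $\delta$ this implies $h\leqslant C\beta$. If $\beta$ is small compared with $s_0$, then $h=\tau-R$, and hence $U_i(x)\leqslant C\beta$.

Now let $|y-x|>s_0$. Since $U_i(y)\geqslant0$, Inequality \eqref{eq:compare} gives $\tilde\psi_i(y)-\tilde\psi_i(x)\geqslant-\delta|y-x|-C\beta$. This implies \eqref{eq:cone} once $C\beta\leqslant3\delta s_0$. We fix $\beta$, and then $\cE_0$, accordingly.

\medskip
\noindent\emph{Step 2: the test functions.} Define
\[
u_i(y)\coloneqq\inf_{y'\in\Omega}\big(\tilde\psi_i(y')+4\delta|y-y'|\big).
\]
Then $|u_i|\leqslant C$, $\Lip(u_i)\leqslant4\delta$ and $u_i\leqslant\tilde\psi_i$. By Step 1, $u_i=\tilde\psi_i=\psi_i$ on $G_i$. Hence $\nabla u_i=\nabla p-b_i$ almost everywhere on $G_i$, and \eqref{eq:Gi} gives $\int_\Omega\rho_i|\nabla u_i|^2\leqslant17\cB$. By \eqref{eq:e},
\[
\cE\leqslant\underbrace{\sum_i\int_\Omega u_i(\rho_i-\rho_i^*)}_{\eqqcolon\mathcal T_1}
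+\underbrace{\sum_i\int_\Omega(\psi_i-u_i)\rho_i}_{\eqqcolon\mathcal T_2}
+\underbrace{\sum_i\int_\Omega(u_i-\psi_i)\rho_i^*}_{\eqqcolon\mathcal T_3}.
\]
Proposition \ref{prop:trace} and \eqref{eq:Gi} give
\[
\mathcal T_1\leqslant C\sqrt{\cE\cB}+C\delta\cE,\qquad\mathcal T_2\leqslant C\delta^{-2}\cB .
\]

Since $u_i-\psi_i\leqslant\tilde p-p$, we have $\mathcal T_3\leqslant\int_{\Omega\setminus G}\tilde p\,\sigma_*$. By \eqref{eq:tildemass}, the part of $\Omega\setminus G$ on which $\sigma+\tilde\sigma\geqslant\delta^\gamma\sigma_*$ contributes at most $C\delta^{-\gamma}\cB$. On the remaining part, $\tilde p\leqslant\delta p_*$ by \eqref{eq:P} and $\sigma\leqslant\sigma_*/2$. There $\tilde p\,\sigma_*\leqslant C\delta e$ by \eqref{eq:elower}. Altogether,
\[
\cE\leqslant C\sqrt{\cE\cB}+C\delta\cE+C(\delta^{-2}+\delta^{-\gamma})\cB .
\]
Fixing $\delta$ so small that also $C\delta\leqslant1/2$ completes the proof.
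\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove Inequality \eqref{eq:EDI}. Admissibility is invariant under forward translations in time, so we may take $t=0$. Let $D\coloneqq\int_0^3\int_\Omega\cD$.

We claim that there is $D_0>0$ such that, if $D\leqslant D_0$, then $\cE[\rho(t')]\leqslant\cE_0$ at almost every $t'\in(1,2)$ with $\cB(t')\leqslant1$. Otherwise there are admissible solutions $\rho^n$ with $D^n\to0$, and times $t_n$ with $\int_\Omega\cD^n(t_n)\leqslant1$ and $\cE[\rho^n(t_n)]>\cE_0$. By Proposition \ref{prop:compact} and Lemma \ref{lem:unique}, $\rho^n(t_n)\overset{*}{\rightharpoonup}\rho^*$ along a subsequence. By \eqref{eq:pointwise2}, $g(\sigma^n(t_n))$ is bounded in $W^{1,1}(\Omega)$, so $\sigma^n(t_n)\to\sigma_*$ in $L^1(\Omega)$. Hence $\cE[\rho^n(t_n)]\to0$, which is a contradiction.

Recall that $\cE\leqslant C$ on all states. Inequality \eqref{eq:EDI} is therefore immediate if $D>D_0$. If $D\leqslant D_0$, the claim and Proposition \ref{prop:fixed} give $\cE[\rho(t')]\leqslant C\cB(t')$ for almost every $t'\in(1,2)$. Integrating and using \eqref{eq:bad} proves \eqref{eq:EDI}.

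Now write $\cE(t)=\cE[\rho(t)]$. Using \ref{A2} on both sides of \eqref{eq:EDI}, we find for almost every $t$ that
\[
\cE(t+3)\leqslant\int_{t+1}^{t+2}\cE+3K\eta\leqslant C_1\big(\cE(t)-\cE(t+3)\big)+C\eta,
\]
where $C_1$ is the constant in \eqref{eq:EDI}. Thus
\[
\cE(t+3)\leqslant\frac{C_1}{1+C_1}\cE(t)+C\eta .
\]
Iteration gives the first bound in \eqref{eq:decay} for almost every $t$. By weak lower semicontinuity it holds for every $t$, and it passes to limit solutions with $\eta=0$. The second bound follows from \eqref{eq:pinsker}.
\end{proof}

Theorem \ref{thm:concise} follows from Theorem \ref{thm:main}, Proposition \ref{prop:classical} and the first example in Remark \ref{rem:examples}.

\appendix
\section{Bounds for the Aggregate Density}

\begin{lemma}\label{lem:bounds}
In the setting of Proposition \ref{prop:classical}, $\sigma\leqslant C$ and, if $\alpha\leqslant1$, $\sigma\geqslant c$ on $[0,\infty)\times\overline\Omega$. The constants depend only on the quantities listed there.
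\end{lemma}

\begin{proof}
We use De Giorgi's method, with two standard facts. First, if $w\in H^1(\Omega)$ vanishes on a set of measure at least $c$, then the Sobolev--Poincar\'e inequality applied to $w^2$ gives
\begin{equation}\label{eq:FK}
\int_\Omega w^2\leqslant C|\{w\neq0\}|^{2/d}\int_\Omega|\nabla w|^2 .
\end{equation}
Second, let $m\geqslant0$ be non-increasing, with $(k'-k)^2m(k')\leqslant A\,m(k)^{1+2/d}$ for all $k'>k\geqslant k_0$. Then $m$ vanishes at $k_0+C_d\sqrt A\,m(k_0)^{1/d}$; this is Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}.

Summing the equations gives $\partial_t\sigma=\dv(a\nabla\sigma-Y)$ with no flux, where $a=\eta+\alpha\sigma^{\alpha-1}$ and $|Y|\leqslant C\sigma$. Fix $T>0$, let $M\coloneqq\sum_iM_i$, and let $S\coloneqq\max_{[0,T]\times\overline\Omega}\sigma$. We may assume that $S\geqslant\max\{2\max\sigma(0),4M/|\Omega|\}$. For $k\geqslant S/2$, set
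\[
w\coloneqq(\sigma-k)_+,\qquad m(k)\coloneqq\sup_{t\leqslant T}|\{w(t)>0\}|\leqslant2M/S\leqslant|\Omega|/2 .
\]
Testing with $w$ gives
\[
\frac{\diff}{\diff t}\int_\Omega w^2+cS^{\alpha-1}\int_\Omega|\nabla w|^2\leqslant CS^{3-\alpha}m(k).
\]
By \eqref{eq:FK} and $w(0)=0$, we obtain $\int_\Omega w^2\leqslant CS^{4-2\alpha}m(k)^{1+2/d}$ on $[0,T]$. Stampacchia's lemma yields $S/2\leqslant CS^{2-\alpha-1/d}$. Since $\alpha>1-1/d$, this bounds $S$ independently of $T$ and $\eta$.

Now let $\alpha\leqslant1$, so that $a\geqslant c$. Choose $k_0$ with $e^{-k_0}=\min\{\min\sigma(0),M/(2|\Omega|)\}$. For $k\geqslant k_0$, let $w\coloneqq(-\log\sigma-k)_+$ and define $m(k)$ as before. By the upper bound on $\sigma$, the function $w(t)$ vanishes on a set of measure at least $c$. Testing with $-w/\sigma$ gives
\[
\frac12\frac{\diff}{\diff t}\int_\Omega w^2=-\int_\Omega(1+w)\Big(a|\nabla w|^2+\frac Y\sigma\cdot\nabla w\Big)
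\leqslant-c\int_\Omega|\nabla w|^2+C\int_{\{w>0\}}(1+w).
\]
By \eqref{eq:FK} and Young's inequality, the right-hand side is at most $-c\int_\Omega|\nabla w|^2+Cm(k)$. The same iteration then bounds $-\log\sigma$ from above, independently of $T$ and $\eta$.
\end{proof}

\end{document}
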